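\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\integers}{\mathbb Z}
\newcommand{\reals}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\set}[1]{\left\{#1\right\}}

\title{A finite Garside structure in affine type $\widetilde F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary: 20F36, 20F55, 20F65, 32S30}

\begin{document}

\begin{abstract}
The noncrossing partition poset of an affine Coxeter group is infinite, so the Garside structures built from it do not yield automatic structures.
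We show that in affine type $\widetilde F_4$ it can be replaced by finitely many finite noncrossing partition lattices.
If $A$ is the Artin group of this type, then $A\times\integers$ is a weak Garside group of finite type.
Consequently $A$ is biautomatic, $A\times\integers$ is a Helly group, and $A$ embeds in a Garside group with finitely many simple elements.
The structure is read off from the critical values of an explicit family of polynomials in two variables.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro}
Much of what is known about spherical Artin groups comes from finite lattices.
The weak order and the noncrossing partition lattice $[1,c]_T$ each provide a Garside structure \cite{BessisDual,BWlattice,Deligne72}, and a Garside structure with finitely many simple elements makes a group biautomatic \cite{Charney,Foundations}.
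It is conjectured that every Artin group is biautomatic \cite{BradyMcC}.

For an affine Coxeter group, $[1,c]_T$ is infinite and is usually not a lattice.
McCammond and Sulway \cite{McSul} enlarged it to a lattice by factoring translations.
This solved the word problem for Euclidean Artin groups and led to the proof of the $K(\pi,1)$ conjecture for them \cite{PaoSal}.
Brestensky and Reading \cite{BR} modeled the enlarged lattice in type $\widetilde A$ by noncrossing partitions of an annulus, and Hanson and Reading \cite{HR} gave a representation-theoretic model.
However, the enlarged lattice is still infinite.
The algorithmic and geometric consequences of Garside theory that depend on finiteness, biautomaticity among them, do not follow from it.

An irreducible Euclidean Artin group $A$ is centerless \cite{McSul}, while a Garside group of finite type has infinite center.
Thus the natural question, emphasized by Haettel and Huang \cite{HH}, is whether $A\times\integers$ has a finite Garside structure.
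In types $\widetilde A$ and $\widetilde C$ the question reduces to ordinary braid groups \cite{Allcock,ChPe}, and type $\widetilde B$ is related to a finite simplicial arrangement \cite{CMS}.
To our knowledge, no Euclidean Artin group of exceptional type with more than three generators was known to be automatic.

In this paper we settle type $\widetilde F_4$.
A \newword{weak Garside group of finite type} is a vertex group of a Garside groupoid with finitely many simple morphisms.
(See Section~\ref{germ sec}.)

\begin{theorem}\label{main}
Let $A$ be the Artin group of type $\widetilde F_4$.
Then $A\times\integers$ is a weak Garside group of finite type.
The simple morphisms leaving each object form the noncrossing partition lattice of a finite simply-laced Coxeter group of rank $5$, and the factor $\integers$ is generated by $\Delta^{30}$.
\end{theorem}

\begin{corollary}\label{main cor}
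Let $A$ be the Artin group of type $\widetilde F_4$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{biaut} $A$ is biautomatic.
\item\label{helly} $A\times\integers$ acts properly and cocompactly on a Helly graph.
\item\label{embed} $A$ is a subgroup of a Garside group with finitely many simple elements.
\end{enumerate}
\end{corollary}

Assertion~\ref{embed} says that, in this type, the McCammond--Sulway supergroup can be replaced by a Garside group of finite type.

The proof does not factor translations.
Instead we consider the polynomials
\begin{equation}\label{family}
f=z^3\bigl(z^2+(x^2+b)\,z+s^3x^3+sa_2x^2+a_1x+a_0\bigr)
\end{equation}
in the variables $x,z$, with parameters $s\ne0$ and $a_2,a_1,a_0,b$.
A general such polynomial has five critical points off the line $z=0$.
The parameters that give five nonzero critical values form a manifold $M$, and we show that $M$ is the product of $\C^*$ with the regular orbit space of the affine Weyl group.
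The essential point is that the critical values depend \emph{properly} on the parameters: one cannot go to infinity in $M$ unless some critical value approaches $0$ or~$\infty$.
Given properness, the objects of the groupoid are the polynomials whose five critical values all equal $1$.
A simple morphism carries some of these critical values once around the unit circle.

\begin{remark}\label{not proved}
We have not been able to treat types $\widetilde D_n$ and $\widetilde E_n$, and this paper says nothing about whether those Artin groups are automatic.
Informally, the exponent $3$ in \eqref{family} gives different weights to the two conjugacy classes of reflections in type $\widetilde F_4$.
Types $\widetilde D_n$ and $\widetilde E_n$ have only one class.
\end{remark}

\begin{remark}[Relationship to other work]
Several ideas used here come from earlier papers.
\begin{itemize}
\item
Looijenga \cite{Looijenga} and Deligne \cite{DeligneLetter} related critical values of simple singularities to factorizations of Coxeter elements.
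Bessis \cite{BessisKpi1} used this relationship to construct Garside structures for complex reflection groups.
Theorem~\ref{criterion} below is a version of his method with only local hypotheses.
\item
For polynomials in one variable, the retraction to critical values on a circle appears in \cite{DM,Thurston}.
\item
Dubrovin and Zhang \cite{DZ} introduced extended affine orbit spaces, with an extra factor $\C^*$, on which canonical coordinates play the role of critical values.
Affine orbit spaces appear as moduli spaces in \cite{LooijengaAff}.
\item
The second factor in \eqref{family} deforms Arnold's boundary singularity $F_4$ \cite{Arnold}.
Setting $X=xz$ turns \eqref{family} into a family of plane curves with a triple point.
We found it as the $D_4$ stratum of the Dubrovin--Zhang space of type $E_8$, although the proofs do not use this description.
Critical value maps on strata of finite reflection groups are studied in \cite{Douv}.
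\end{itemize}
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{back sec} recalls what we need about noncrossing partitions, Garside germs and simple singularities.
In Section~\ref{crit sec}, we prove that a proper critical value map with only simple singularities produces a finite Garside structure.
In Section~\ref{F sec}, we identify the parameter space of \eqref{family}, verify the hypotheses of that criterion, and deduce the main results.

\section{Background}\label{back sec}

Throughout, $\e(\theta)$ means $\exp(2\pi\sqrt{-1}\,\theta)$.
We write points of a symmetric power $\Sym^nX$ as sums $\sum n_i[u_i]$ and call them \newword{configurations}.

\subsection{Noncrossing partitions}\label{nc sec}
Let $G$ be a finite Coxeter group of rank $n$, possibly reducible, with reflections $T$ and Coxeter element $c$.
Write $\ell_T$ for reflection length.
A factorization $w=w_1\cdots w_k$ is \newword{reduced} if $\ell_T(w)=\sum\ell_T(w_i)$.
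We write $u\le_Tw$ if $u$ is the first factor in some reduced factorization of $w$.
Because $T$ is closed under conjugation, it is equivalent to ask that $u$ be the last factor, or any factor.

The interval $[1,c]_T$ is a lattice \cite{BessisDual,BWlattice}, the \newword{noncrossing partition lattice} of $G$.
For each $w\in[1,c]_T$, the Hurwitz action of the braid group is transitive on reduced $T$-words for $w$ \cite[Proposition~1.6.1]{BessisDual}.

\subsection{Garside germs}\label{germ sec}
A \newword{germ} $\cS$ consists of objects, arrows between them called \newword{simples}, an identity simple at each object, and a partially defined product of consecutive simples, written left to right.
Products with identities are always defined, and if one of $(ab)d$ and $a(bd)$ is defined, then so is the other and they are equal.
Write $a\le d$ if $ab=d$ for some $b$.
A finite germ is a \newword{Garside germ} if it satisfies the following conditions.
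\begin{enumerate}[\quad(G1)]
\item There is an additive integer length on simples, positive except on identities.
\item The product is left and right cancellative.
\item For each object $o$, the simples with source $o$ form a lattice under $\le$.
Write $\Delta_o$ for its top element and $\phi(o)$ for the target of $\Delta_o$.
\item The map $\phi$ is a bijection on objects, and each simple $b$ with target $\phi(o)$ satisfies $ab=\Delta_o$ for some $a$.
\end{enumerate}
For $a$ with source $o$, define $\bar a$ by $a\bar a=\Delta_o$.
Simples other than the identities and the $\Delta_o$ are called \newword{proper}.

The category generated by the simples of a Garside germ, subject to the products in the germ, is a homogeneous Garside category of finite type with those simples.
(See \cite[Sections~2--3]{BessisGar} and \cite[Chapters~V--VI]{Foundations}.)
The groupoid with the same presentation is a \newword{Garside groupoid of finite type}.
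If there is one object, it is a \newword{Garside group}.
Each morphism of the groupoid has a unique \newword{normal form} $a_1\cdots a_l\Delta^k$, with $k\in\integers$, with each $a_i$ proper, and with each meet $\bar a_i\wedge a_{i+1}$ an identity.

We will use two further results.

\begin{theorem}[\cite{HO}]\label{HO thm}
A weak Garside group of finite type acts properly and cocompactly on a Helly graph and is biautomatic.
\end{theorem}

\begin{theorem}[\cite{Mosher}]\label{Mosher thm}
The quotient of a biautomatic group by a finitely generated central subgroup is biautomatic.
\end{theorem}

\subsection{Simple singularities}\label{sing sec}
We assume the basic facts on isolated critical points found in \cite{AGV}.
In particular, the simple singularities are classified by types A, D and E, they have weighted homogeneous normal forms, and every singularity of Milnor number at most $5$ is simple.

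A simple singularity of Milnor number $\mu$ has a standard weighted homogeneous miniversal unfolding with base $\C^\mu$.
We include the constant term among its parameters.
A \newword{simple base} is a finite product $B$ of such bases.
If $\dim B=n$, then listing the critical values of all the factors, with multiplicity, defines a map $\lambda_B:B\to\Sym^n\C$.
Let $G$ be the product of the corresponding Coxeter groups, with Coxeter element~$c$.

The following theorem is due to Looijenga \cite{Looijenga} and Deligne \cite{DeligneLetter}.
Published accounts of its second assertion are \cite[Sections~5--7]{BessisKpi1} and \cite[Sections~6--7]{HeRo}.
The references treat a single factor.
The general case follows because both the fiber and the set of reduced words are obtained from those of the factors by shuffling.

\begin{theorem}\label{LD}
Let $B$ be a simple base of dimension $n$.
\begin{enumerate}[\quad\rm\bf1.]
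\item The map $\lambda_B$ is finite, has $\lambda_B^{-1}(n[0])=\set0$, and is a covering over the configurations of $n$ distinct points.
\item The fiber over a configuration of $n$ distinct real points is in bijection with the reduced $T$-words for $c$.
Under this bijection, the monodromy of the covering is the Hurwitz action.
\end{enumerate}
\end{theorem}

The configurations of $n$ distinct real points form a contractible set, so we may choose the bijections to be locally constant.
We need their extension to real configurations with repeated points.
This is a case of \cite[Theorem~7.20]{BessisKpi1}, and we include the short proof in the form we use.

\begin{lemma}\label{labels}
Let $B$ be a simple base of dimension $n$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{lab bij} For real numbers $x_1<\cdots<x_k$, the points of $\lambda_B^{-1}(\sum n_i[x_i])$ are labeled bijectively by the reduced factorizations $c=w_1\cdots w_k$ with $\ell_T(w_i)=n_i$.
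\item\label{lab merge} Suppose $y$ and $y'$ have real critical values and $y'$ is sufficiently close to $y$.
The label of $y$ is obtained from the label of $y'$ by multiplying, for each critical value of $y$, the factors at the nearby critical values of $y'$.
\item\label{lab one} For each $u\in\C$, the fiber $\lambda_B^{-1}(n[u])$ is a single point, depending continuously on $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take small disjoint disks $D_i$ centered at the $x_i$ and set $U=\prod\Sym^{n_i}D_i$.
The map $\lambda_B$ is finite and open, so each component of $\lambda_B^{-1}(U)$ maps onto $U$ and contains exactly one point of the given fiber.
Each component is a complex manifold, so it stays connected when we delete the points with a repeated critical value.
Thus the components correspond to the orbits, on reduced $T$-words for $c$, of the Hurwitz moves within consecutive blocks of sizes $n_1,\ldots,n_k$.
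By Hurwitz transitivity, these orbits correspond to the factorizations in Assertion~\ref{lab bij}.

In other words, the label of $y$ is found by choosing any nearby point with distinct real critical values and multiplying its word in blocks.
Choosing such a point close to $y'$ proves Assertion~\ref{lab merge}.
Assertion~\ref{lab one} follows from $\lambda_B^{-1}(n[0])=\set0$ by adding the constant $u$ to every factor.
\end{proof}

\section{Garside germs from critical values}\label{crit sec}

Let $M$ be a complex manifold of dimension $n\ge1$ and let $\lambda:M\to\Sym^n\C^*$ be holomorphic.
We say that $\lambda$ is \newword{locally simple} if the following holds at each $m\in M$.
Write $\lambda(m)=\sum_in_i[u_i]$ with the $u_i$ distinct.
Then there are simple bases $B_i$ of dimensions $n_i$ and a local isomorphism $(M,m)\to(\prod_iB_i,0)$ under which
\[\lambda(y_1,y_2,\ldots)=\sum_i u_i\,\e\bigl(\lambda_{B_i}(y_i)\bigr).\]
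Here the function $x\mapsto u_i\e(x)$ is applied to each point of the configuration.

This section is devoted to the following theorem.

\begin{theorem}\label{criterion}
Suppose $M$ is connected and $\lambda:M\to\Sym^n\C^*$ is proper and locally simple.
Then $\pi_1(M)$ is a weak Garside group of finite type.
The objects of the groupoid are the points $o$ of $\lambda^{-1}(n[1])$, and $\Delta_o$ is the lift, starting at $o$, of the path $\theta\mapsto n[\e(\theta)]$, $0\le\theta\le1$.
The simples with source $o$ form the noncrossing partition lattice of a finite simply-laced Coxeter group of rank $n$.
\end{theorem}

For the rest of the section, $M$ and $\lambda$ are as in the theorem.
The fibers of $\lambda$ are discrete and compact, and therefore finite.

\subsection{Lifting paths}
A \newword{stratum} of $\Sym^n\C^*$ is the set of configurations with a given multiset of multiplicities.
A path in $\Sym^n\C^*$ is \newword{merging} if it is a sum of $n$ paths in $\C^*$, any two of which stay together after they first meet.

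\begin{lemma}\label{lift}\quad
\begin{enumerate}[\quad\rm\bf1.]
\item\label{cover} Over each stratum, $\lambda$ is a finite covering.
\item\label{unique} A merging path has a unique lift to $M$ with any given initial point.
\item\label{cont} A continuous family of merging paths, with continuously varying initial points in $M$, lifts to a continuous family.
\end{enumerate}
\end{lemma}
\begin{proof}
A configuration near $\sum n_i[u_i]$ lies in the same stratum if and only if each $u_i$ moves without splitting.
By Lemma~\ref{labels}.\ref{lab one}, $\lambda$ is therefore a local homeomorphism over each stratum.
Since $\lambda$ is proper, Assertion~\ref{cover} follows.

The domain of a merging path is cut into intervals $[t_0,t_1),\ldots,[t_{r-1},t_r),[t_r,1]$, on each of which the path stays in one stratum.
On each interval there is a unique lift with a given initial point.
As $t$ increases to $t_i$, the limit set of the lift is a nonempty connected subset of a finite fiber, so the lift converges.
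This proves Assertion~\ref{unique}.

Fix metrics and a compact set $C\subseteq M$.
For each $\varepsilon>0$ there is $\delta>0$ such that a path in $C$ has diameter less than $\varepsilon$ whenever its image has diameter less than $\delta$.
(Otherwise a Hausdorff limit of paths would be a connected set with more than one point inside a fiber.)
Thus the lifts of a uniformly convergent sequence of paths are equicontinuous, and by properness they stay in a compact set.
If the initial points converge and the limit path is merging, then Assertion~\ref{unique} identifies every subsequential limit of the lifts.
Assertion~\ref{cont} follows.
\end{proof}

Let $K=\lambda^{-1}(\Sym^nS^1)$, where $S^1$ is the unit circle.

\begin{proposition}\label{retract}
$K$ is a deformation retract of $M$.
\end{proposition}
\begin{proof}
The homotopy $u\mapsto u/|u|^t$, $0\le t\le1$, moves each configuration along a merging path and fixes $\Sym^nS^1$.
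Apply Lemma~\ref{lift}.
\end{proof}

\subsection{The complex $K$}
Let $\sigma_k$ be the simplex $\set{0\le\theta_1\le\cdots\le\theta_k\le1}$.
Its vertices are $v_0,\ldots,v_k$, where the last $j$ coordinates of $v_j$ are $1$ and the others are $0$.
Given integers $n_0\ge0$ and $n_1,\ldots,n_k\ge1$ with sum $n$, map $\sigma_k$ to $\Sym^nS^1$ by
\begin{equation}\label{char map}
\theta\mapsto n_0[1]+n_1[\e(\theta_1)]+\cdots+n_k[\e(\theta_k)].
\end{equation}
These maps give $\Sym^nS^1$ the structure of a $\Delta$-complex, meaning a cell complex glued from ordered simplices by order-preserving maps of faces.
Its only vertex is $n[1]$.

Each open cell lies in a stratum, so its preimage is a finite disjoint union of copies of that cell.
Segments starting at the barycenter of $\sigma_k$ map to merging paths.
By Lemma~\ref{lift}, each lift of \eqref{char map} over the interior of $\sigma_k$ thus extends continuously to $\sigma_k$.
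The restriction of the extension to a face is again such a lift.
Hence $K$ is a finite $\Delta$-complex with vertex set $\lambda^{-1}(n[1])$.

Near a vertex $o$, the map $\lambda$ is $\e\circ\lambda_B$ for a single simple base $B$ of dimension $n$.
Write $c_o$ for the Coxeter element associated to $B$.

\begin{lemma}\label{corners}
Let $o$ be a vertex of $K$ and let $0\le j\le k$.
The $k$-simplices of $K$ whose vertex $v_j$ is $o$ are in bijection with the reduced factorizations
\[c_o=w_{-j}\cdots w_{-1}\,w_0\,w_1\cdots w_{k-j}\]
in which $w_i\ne1$ for all $i\neq0$.
The facets containing $v_j$ are obtained by multiplying the corresponding pairs of adjacent factors.
\end{lemma}
\begin{proof}
For $\theta$ in the interior of $\sigma_k$ and near $v_j$, the configuration \eqref{char map} is the image under $\e$ of the real configuration with points
\begin{equation}\label{real pts}
\theta_{k-j+1}-1<\cdots<\theta_k-1<0<\theta_1<\cdots<\theta_{k-j}
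\end{equation}
and multiplicities $n_{k-j+1},\ldots,n_k,n_0,n_1,\ldots,n_{k-j}$.
The preimage of a small neighborhood of $n[1]$ is a disjoint union of small neighborhoods of the vertices.
Thus the lifts of \eqref{char map} that send $v_j$ to $o$ correspond to the points of the fiber of $\lambda_B$ over this real configuration.
Lemma~\ref{labels}.\ref{lab bij} labels these points by factorizations, where we put $w_0=1$ if $n_0=0$.
Each facet containing $v_j$ is defined by making one of the inequalities in \eqref{real pts} an equality.
Now apply Lemma~\ref{labels}.\ref{lab merge}.
\end{proof}

Orient each edge from $v_0$ to $v_1$, and define its \newword{length} to be the integer $n_1$ in \eqref{char map}.
An edge with source $o$ corresponds to a factorization $c_o=w_0w_1$, and we call $w_1$ its \newword{source label}.
An edge with target $o$ corresponds to a factorization $c_o=w_{-1}w_0$, and we call $w_{-1}$ its \newword{target label}.
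Either kind of label is a bijection from the edges in question to $[1,c_o]_T\setminus\set1$, and the length of an edge is the reflection length of either label.

Consider a triangle with edges $a=v_0v_1$, $b=v_1v_2$ and $d=v_0v_2$.
Lemma~\ref{corners} describes it in three ways.
\begin{enumerate}[\quad(T0)]
\item[(T0)] At $v_0$ it is a factorization $w_0w_1w_2$.
The source labels of $a$ and $d$ are $w_2$ and $w_1w_2$.
\item[(T1)] At $v_1$ it is a factorization $w_{-1}w_0w_1$.
The target label of $a$ is $w_{-1}$ and the source label of $b$ is $w_1$.
\item[(T2)] At $v_2$ it is a factorization $w_{-2}w_{-1}w_0$.
The target labels of $b$ and $d$ are $w_{-2}$ and $w_{-2}w_{-1}$.
\end{enumerate}
In particular, a triangle is determined by any two of $a$, $b$ and $d$.

\subsection{The germ}
Define $\cS$ as follows.
The objects are the vertices of $K$.
The simples are the edges of $K$, together with a formal identity at each vertex, whose labels are $1$.
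For edges, we declare $ab=d$ when there is a triangle as above.
By (T1), the product is well defined.

\begin{proposition}\label{is germ}
$\cS$ is a Garside germ.
The source label is an isomorphism from the poset of simples with source $o$ to $[1,c_o]_T$.
\end{proposition}
\begin{proof}
By (T0), edges $a$ and $d$ with source $o$ satisfy $ab=d$ for some edge $b$ if and only if the source label of $a$ is strictly below that of $d$ in $[1,c_o]_T$.
The analogous statement about target labels follows from (T2).

To prove associativity, suppose $a$, $b$ and $d$ are edges and $(ab)d$ is defined.
The source labels of $a$, $ab$ and $(ab)d$ form a chain.
Thus they are $w_3$, $w_2w_3$ and $w_1w_2w_3$ for a reduced factorization $c_o=w_0w_1w_2w_3$.
By Lemma~\ref{corners}, there is a tetrahedron whose edges $v_0v_1$, $v_0v_2$ and $v_0v_3$ are $a$, $ab$ and $(ab)d$.
A triangle is determined by two of its edges, so $v_1v_2$ is $b$ and $v_2v_3$ is $d$.
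The faces $v_1v_2v_3$ and $v_0v_1v_3$ now show that $bd$ is defined and that $a(bd)=(ab)d$.
If instead $a(bd)$ is assumed to be defined, the same argument applies with target labels and the vertex $v_3$.

Thus $\cS$ is a germ, and the first paragraph gives the asserted isomorphism.
Condition (G3) follows, and $\Delta_o$ is the unique edge of length $n$ with source $o$.
Condition (G1) holds for the length defined above.
Condition (G2) holds because a triangle is determined by any two of its edges.
Finally, each vertex $o'$ is the target of exactly one edge of length $n$, the edge with target label $c_{o'}$.
So $\phi$ is a bijection, and the rest of (G4) follows from the statement about target labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The fundamental groupoid of $K$, based at its vertices, is generated by the edges, with one relation for each triangle.
This is the groupoid presented by $\cS$.
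Propositions~\ref{retract} and~\ref{is germ} complete the proof.
\end{proof}

\section{Affine type $\widetilde F_4$}\label{F sec}

For a point $m=(s,a_2,b,a_1,a_0)$ of $\C^5$, define
\[p=s^3x^3+sa_2x^2+a_1x+a_0,\qquad q=x^2+b,\qquad g=z^2+qz+p,\]
so that \eqref{family} reads $f=z^3g$.
We assign the following weights.
\[\begin{array}{c|cc|ccccc}
&x&z&s&a_2&b&a_1&a_0\\\hline
\text{weight}&3&6&1&5&6&9&12
\end{array}\]
Then $g$ is homogeneous of weight $12$ and $f$ is homogeneous of weight $30$.
Set
\[M=\set{m\in\C^5:s\neq0\text{, and neither }p\text{ nor }q^2-4p\text{ has a multiple root}}.\]
We will prove the following theorem.

\begin{theorem}\label{F thm}
Let $A$ be the Artin group of type $\widetilde F_4$.
\begin{enumerate}[\quad\rm\bf1.]
\item\label{F pi1} The manifold $M$ is connected and $\pi_1(M)\cong A\times\integers$.
The factor $\integers$ is generated by an orbit of the weighted action of the circle.
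\item\label{F LL} The critical values of $f$ at its critical points with $z\ne0$ define a proper, locally simple map $\lambda:M\to\Sym^5\C^*$.
\end{enumerate}
\end{theorem}

\subsection{The orbit space}
The root system $\Phi$ of type $F_4$ has long roots $\pm e_i\pm e_j$ and short roots $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$.
The long roots form a root system of type $D_4$.
The two root systems have the same co-root lattice $Q^\vee$, consisting of the integer vectors with even coordinate sum.
The affine Weyl group $W=W(F_4)\ltimes Q^\vee$ acts on $\C^4$, and its \newword{regular orbit space} is
\[Y=\set{v\in\C^4:\langle\alpha,v\rangle\notin\integers\text{ for all }\alpha\in\Phi}/W.\]
By a theorem of van der Lek \cite{Lek}, $\pi_1(Y)$ is the Artin group $A$.

\begin{proposition}\label{orbit}
$Y$ is isomorphic to $M_1=\set{m\in M:s=1}$.
\end{proposition}
\begin{proof}
The short roots form three orbits under $W(D_4)$, the first of which is $\set{\pm e_i}$.
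Let $\chi_1,\chi_2,\chi_3$ be the sums of $\e(\langle\alpha,v\rangle)$ over these orbits, and let $\chi_4$ be the sum over the long roots.
These four orbits are the orbits of the fundamental weights of $D_4$.
Thus $(\chi_1,\ldots,\chi_4)$ identifies $\C^4/(W(D_4)\ltimes Q^\vee)$ with $\C^4$ \cite[VI.3.4, Theorem~1]{Bourbaki}.
The group $W(F_4)/W(D_4)$ acts as the symmetric group on $\chi_1,\chi_2,\chi_3$ and fixes $\chi_4$.
Therefore the formulas
\[p=\prod_{k=1}^3\Bigl(x+\frac{\chi_k-8}{16}\Bigr),\qquad b=\frac{2(\chi_1+\chi_2+\chi_3)-\chi_4-24}{64}\]
identify $\C^4/W$ with the hyperplane $s=1$ in $\C^5$.
It remains to find the image of the reflecting hyperplanes.

Put $y_i=2\cos\pi v_i$ and $P=y_1y_2y_3y_4$.
Let $S_1,S_2,S_3$ be the first three elementary symmetric functions of $y_1^2,\ldots,y_4^2$.
Then
\[\chi_1=S_1-8,\qquad\chi_2+\chi_3=P,\qquad(\chi_2-\chi_3)^2=\prod_i(y_i^2-4),\qquad\chi_4=S_2-6S_1+24.\]
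In particular, $\chi_2=\chi_3$ if and only if some $v_i$ is an integer.
Applying $W(F_4)$, we see that $p$ has a multiple root if and only if $\langle\alpha,v\rangle\in\integers$ for some short root $\alpha$.

Next put $\eta_1=y_1y_2+y_3y_4$, $\eta_2=y_1y_3+y_2y_4$ and $\eta_3=y_1y_4+y_2y_3$.
We claim that, with $X=16(x-1)$,
\begin{equation}\label{quartic}
16^4(q^2-4p)=\prod_{\substack{\epsilon_1,\epsilon_2,\epsilon_3=\pm1\\\epsilon_1\epsilon_2\epsilon_3=1}}\bigl(X-2(\epsilon_1\eta_1+\epsilon_2\eta_2+\epsilon_3\eta_3)\bigr).
\end{equation}
The formulas for the $\chi_k$ give $\chi_2\chi_3=S_3-4S_2+16S_1-64$, and hence
\begin{align*}
16^2q&=X^2+32X+32S_1-4S_2+8P,\\
16^3p&=(X+S_1)\bigl(X^2+(P+16)X+S_3-4S_2+16S_1+8P\bigr).
\end{align*}
The right side of \eqref{quartic} is
\[X^4-8\Bigl(\sum_k\eta_k^2\Bigr)X^2-64\,\eta_1\eta_2\eta_3X+16\Bigl(\sum_k\eta_k^2\Bigr)^2-64\sum_{k<l}\eta_k^2\eta_l^2,\]
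and we have
\[\sum_k\eta_k^2=S_2+6P,\qquad\eta_1\eta_2\eta_3=S_3+S_1P,\qquad\sum_{k<l}\eta_k^2\eta_l^2=S_1S_3+4PS_2+8P^2.\]
Expanding, we find that both sides of \eqref{quartic} equal
\[X^4-8(S_2+6P)X^2-64(S_3+S_1P)X+16(S_2-2P)^2-64S_1S_3.\]
This proves the claim.

By \eqref{quartic}, $q^2-4p$ has a multiple root if and only if $\eta_k^2=\eta_l^2$ for some $k\ne l$.
Now $\eta_1^2-\eta_2^2=(y_1^2-y_4^2)(y_2^2-y_3^2)$, and similarly for the other two pairs.
Also $y_i^2=y_j^2$ if and only if $v_i+v_j$ or $v_i-v_j$ is an integer.
Thus $q^2-4p$ has a multiple root if and only if $\langle\alpha,v\rangle\in\integers$ for some long root $\alpha$.
\end{proof}

Since $s$ has weight $1$, the weighted action of $\C^*$ gives an isomorphism $M_1\times\C^*\to M$.
Theorem~\ref{F thm}.\ref{F pi1} follows.

\subsection{Critical values}
We have $f_x=z^3g_x$ and $f_z=z^2h$, where
\[g_x=2xz+p',\qquad h=3g+zg_z=5z^2+4qz+3p.\]
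Define $R_m=\C[x,z]/(g_x,h)$.
Away from the line $z=0$, this is the Jacobian algebra of~$f$.

\begin{lemma}\label{basis}
If $s\ne0$, then $1,x,x^2,x^3,z$ is a basis of $R_m$.
\end{lemma}
\begin{proof}
Let $V\subseteq R_m$ be the span of these elements.
In $R_m$ we have $xz=-p'/2$, so $V$ contains $xz$ and $x^2z$.
It then contains $z^2$, because $h=0$, and it contains $xz^2=-zp'/2$.
The relation $xh=0$ now shows that $V$ contains $-2qp'+3xp$.
This is a polynomial in $x$ with leading term $-3s^3x^4$, so $x^4\in V$.
Thus $V$ is closed under multiplication by $x$.
Since it contains $z$ and $z^2$, it is also closed under multiplication by $z$, and so $V=R_m$.

The same computation works over the ring $\C[s^{\pm1},a_2,b,a_1,a_0]$.
Thus the equations $g_x=h=0$ define a complete intersection that is finite over the smooth variety $\set{s\ne0}$.
Such a family is flat, so $\dim R_m$ is constant.
When $a_2=b=a_1=a_0=0$, we have $g_x=x(2z+3s^3x)$.
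The restrictions of $h$ to these two lines are $5z^2$ and $\frac{45}4s^6x^2-3s^3x^3$, so $\dim R_m=2+3=5$.
\end{proof}

For $s\ne0$, let $\lambda(m)\in\Sym^5\C$ be the configuration of eigenvalues of multiplication by $f$ on $R_m$.
These are the values of $f$ at the solutions of $g_x=h=0$, counted with multiplicity.
We identify $\Sym^5\C$ with $\C^5$ by elementary symmetric functions.
By the proof of Lemma~\ref{basis}, the components of $\lambda$ lie in $\C[s^{\pm1},a_2,b,a_1,a_0]$.
They are homogeneous, of weights $30,60,90,120,150$.

\begin{lemma}\label{zero}
If $s\neq0$, then $m\in M$ if and only if $\lambda(m)\in\Sym^5\C^*$.
\end{lemma}
\begin{proof}
The solutions of $g_x=h=0$ with $z=0$ are the points $(x,0)$ with $p(x)=p'(x)=0$.
The solutions with $z\ne0$ and $g=0$ are the singular points of the curve $g=0$ off the line $z=0$.
Since $4g=(2z+q)^2-(q^2-4p)$, this curve is singular if and only if $q^2-4p$ has a multiple root.
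A singular point on the line $z=0$ gives a multiple root of $p$.
Thus $f$ vanishes at some solution if and only if $p$ or $q^2-4p$ has a multiple root.
\end{proof}

\begin{proposition}\label{loc simple}
The map $\lambda:M\to\Sym^5\C^*$ is locally simple.
\end{proposition}
\begin{proof}
Fix $m\in M$.
By Lemma~\ref{zero}, $z$ and $g$ are units in $R_m$.
Near each solution $\xi$ of $g_x=h=0$, write $f=f(\xi)\,\e(F)$ with $F(\xi)=0$.
Then $R_m$ is the direct sum of the local Jacobian algebras of these germs $F$.
Each germ has Milnor number at most $5$, so it is simple.

Varying the parameters unfolds each germ.
By versality, the unfolding at $\xi$ is induced from the standard one by a map $\psi_\xi$ from a neighborhood of $m$ to the base $B_\xi$.
The tangent space of $B_\xi$ at $0$ is the local Jacobian algebra, and the differential of $\psi_\xi$ sends a tangent vector to the class of the corresponding derivative of $F$.
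Up to the unit $2\pi\sqrt{-1}\,g$, this is the derivative of $g$.
The derivatives of $g$ with respect to $a_0,a_1,a_2,s,b$ are
\[1,\qquad x,\qquad sx^2,\qquad3s^2x^3+a_2x^2,\qquad z,\]
which form a basis of $R_m$ by Lemma~\ref{basis}.
Therefore the maps $\psi_\xi$ together give a local isomorphism $(M,m)\to(\prod_\xi B_\xi,0)$.
Grouping the factors according to the value $f(\xi)$ puts $\lambda$ in the required form.
\end{proof}

\subsection{Properness}
We will show that $\lambda$ extends to a homogeneous polynomial map on all of $\C^5$ that vanishes only at the origin.
We first rule out zeros with $s\neq0$.

\begin{lemma}\label{not all}
If $s\ne0$, then $\lambda(m)\ne5[0]$.
\end{lemma}
\begin{proof}
Let $\xi$ be a solution of $g_x=h=0$ with $f(\xi)=0$.
Then $g(\xi)=0$, since $h=3g$ on the line $z=0$.
We claim that $g$ lies in the ideal $(g_x,h)$ of the local analytic ring at $\xi$.

The curve $zg=0$ is reduced, because neither $p$ nor $q^2-4p$ is the zero polynomial.
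It is singular at $\xi$, with multiplicity at most $3$.
If the multiplicity is $2$, then the singularity is of type A.
If the multiplicity is $3$, then $\xi=(x_0,0)$ and the tangent cone is $z$ times a quadratic form that is monic in $z$.
When the tangent cone is not $z^3$, the singularity is of type D.
When it is $z^3$, we have $zg=z^3+s^3(x-x_0)^3z+(x-x_0)^2z^2$, of type $E_7$.

In every case the singularity is simple.
So in suitable local coordinates centered at $\xi$, the function $zg$ is a unit times a weighted homogeneous polynomial with positive weights.
Its factors $z$ and $g$ then have the same form.
Let $E$ be the Euler vector field of these coordinates.
We have $E(z)=\alpha z$ and $E(g)=\beta g$, where $\alpha$ and $\beta$ are holomorphic with $\alpha(\xi)\ge0$ and $\beta(\xi)>0$.
Writing $E=\gamma\partial_x+\alpha z\partial_z$ and using $zg_z=h-3g$, we obtain
\[(\beta+3\alpha)\,g=\gamma g_x+\alpha h.\]
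This proves the claim.

If $\lambda(m)=5[0]$, then the claim applies at every solution, so $g=0$ in $R_m$.
However,
\[30g=3xg_x+6h+\bigl(3s^3x^3+6sa_2x^2+9a_1x+12a_0+6bz\bigr),\]
and the last term is nonzero in $R_m$ by Lemma~\ref{basis}.
\end{proof}

\begin{lemma}\label{boundary}
The map $\lambda$ extends to a polynomial map $\C^5\to\Sym^5\C$.
At a point with $s=0$, the configuration $\lambda(m)$ consists of $-a_2^6/432$ and the four critical values, counted with multiplicity, of
\[\varphi(z)=z^5+bz^4+a_0z^3-\tfrac14a_1^2z^2.\]
\end{lemma}
\begin{proof}
The components of $\lambda$ are Laurent polynomials in $s$, and the asserted configuration depends continuously on $(a_2,b,a_1,a_0)$.
So it is enough to fix these four parameters with $a_1a_2\neq0$ and show that $\lambda(m)$ has the asserted limit as $s\to0$.

Since $a_1\ne0$, the equation $g_x=0$ forces $x\ne0$ and $z=-p'/(2x)$.
Substituting into $4x^2h$, we see that the five solutions correspond to the roots of
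\[5(p')^2-8xqp'+12x^2p=-12s^3x^5+(45s^6-4sa_2)x^4+Q(x)+O(s).\]
Here $Q(x)=4a_1x^3+12a_0x^2-8a_1bx+5a_1^2$, and $O(s)$ stands for a polynomial of degree at most $3$ in $x$ with coefficients divisible by $s$.
The Newton polygon shows that the roots are of three kinds.

Three roots converge to the roots of $Q$, which are nonzero.
In the limit, $z=-a_1/(2x)$, and the value of $f$ is
\[z^5+bz^4+a_0z^3+(x^2z^4+a_1xz^3)=\varphi(z).\]
Under the same substitution, $\varphi'(z)/z=-a_1Q(x)/(8x^3)$.
So we obtain the values of $\varphi$ at the three roots of $\varphi'(z)/z$.

One root has $x\sim a_1/(a_2s)$.
Here $p'=O(1)$, so $z=O(s)$ and $g=O(s^{-1})$.
Thus $f\to0$, which is the value of $\varphi$ at its remaining critical point $z=0$.

One root has $x\sim-a_2/(3s^2)$.
Here $p'\sim-a_2^2/(3s)$, so $z\sim-a_2s/2$ and
\[g=x^2(z+s^3x+sa_2)+O(s^{-2})\sim\frac{a_2^2}{9s^4}\cdot\frac{a_2s}6.\]
Thus $f\to-a_2^6/432$.
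\end{proof}

\begin{proposition}\label{proper}
The extended map $\lambda:\C^5\to\Sym^5\C$ is proper, and the preimage of $\Sym^5\C^*$ is $M$.
\end{proposition}
\begin{proof}
Suppose $\lambda(m)=5[0]$.
Lemma~\ref{not all} says that $s=0$.
Lemma~\ref{boundary} then says that $a_2=0$ and that every critical point of $\varphi$ is a root of $\varphi$.
A quintic with $k$ distinct roots has $5-k$ critical points at its roots, counted with multiplicity, so $\varphi$ has only one root.
Since $\varphi(0)=0$, we have $\varphi=z^5$, and thus $m=0$.

A homogeneous polynomial map for positive weights that vanishes only at the origin is proper, because its norm is bounded below on the unit sphere.
When $s=0$, the configuration $\lambda(m)$ contains the critical value $\varphi(0)=0$.
Together with Lemma~\ref{zero}, this identifies the preimage of $\Sym^5\C^*$.
\end{proof}

Propositions~\ref{loc simple} and~\ref{proper} prove Theorem~\ref{F thm}.\ref{F LL}.

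\begin{remark}
Comparing weights, we see that $\lambda$ has degree
\[\frac{30\cdot60\cdot90\cdot120\cdot150}{1\cdot5\cdot6\cdot9\cdot12}=900000.\]
By Theorem~\ref{LD}, this is the total number of maximal chains in the lattices of simples, summed over all objects.
\end{remark}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorems~\ref{criterion} and~\ref{F thm} give everything except the statement about $\Delta^{30}$.
The weighted action of $t\in\C^*$ multiplies all critical values by $t^{30}$.
Thus $\Delta_o$ is the path $\theta\mapsto\e(\theta/30)\cdot o$ for $0\le\theta\le1$, and $\Delta^{30}$ is an orbit of the circle.
By Theorem~\ref{F thm}.\ref{F pi1}, this orbit generates the factor $\integers$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main cor}]
Theorems~\ref{main} and~\ref{HO thm} give Assertion~\ref{helly} and show that $A\times\integers$ is biautomatic.
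Theorem~\ref{Mosher thm} then gives Assertion~\ref{biaut}.

For Assertion~\ref{embed}, let $\cS$ be the Garside germ of Proposition~\ref{is germ}.
Form a germ $\cS'$ with one object by identifying all the identities to a single element $1$ and all the $\Delta_o$ to a single element $\Delta$.
A product of two proper simples is defined in $\cS'$ exactly when it is defined in $\cS$.
No product of $\Delta$ with a simple other than $1$ is defined.
Associativity and conditions (G1), (G2) and (G4) are inherited from $\cS$.
The poset of simples of $\cS'$ is obtained from the lattices $[1,c_o]_T$ by identifying their bottoms and identifying their tops, so it is a lattice.
Thus $\cS'$ presents a Garside group with finitely many simples.

The natural functor from the groupoid of $\cS$ to this group takes normal forms to normal forms, because each meet $\bar a_i\wedge a_{i+1}$ is computed inside one of the lattices $[1,c_o]_T$.
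By uniqueness of normal forms, the functor is injective on each vertex group, and in particular on $A$.
\end{proof}

\end{document}
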